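\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}
\title{\bf Good orientations of generic circuits from Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An acyclic orientation of a graph is {\bf good} if it contains an
out-branching and an in-branching with no common arc. Bang-Jensen, Bessy,
Huang and Kriesell proved that every generic circuit has a good orientation,
even when both roots are prescribed and one edge at a root must lie in a
prescribed branching. Their proof rests on the structure theory of generic
circuits due to Berg and Jord\'an. We give a short proof which needs only
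Hall's theorem. The same argument yields their theorem on generic circuits
joined by a matching. It also confirms their conjecture that one can decide in
polynomial time whether a union of two edge-disjoint spanning trees has a good
orientation.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless, and parallel edges are allowed.
For a graph $G=(V,E)$ and $X\subseteq V$, we write $i(X)$ for the number of
edges of the induced subgraph $G[X]$. The only outside result needed for the
main theorem is the following.

\begin{theorem}[Hall \cite{hall}]\label{thm:hall}
A bipartite graph with colour classes $A$ and $B$ has a matching covering $A$
if and only if every $F\subseteq A$ has at least $|F|$ neighbours in $B$.
\end{theorem}

An {\bf out-branching} of a digraph is an oriented spanning tree in which every
vertex but one, the {\bf root}, is entered by exactly one arc. An
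{\bf in-branching} is defined in the same way with leaving arcs. Given an
ordering $\prec$ of the vertices of $G$, let $D_\prec$ be the acyclic digraph
obtained by directing each edge from its earlier end to its later end. The
ordering $\prec$ and the orientation $D_\prec$ are {\bf good} if $D_\prec$ has
an out-branching $B^+$ and an in-branching $B^-$ which are arc-disjoint. Their
roots are then the first and the last vertex, respectively.

Good orderings were introduced by Bang-Jensen, Bessy, Huang and Kriesell
\cite{BBHK}, who studied them for the following graphs.

\begin{definition}
Let $G=(V,E)$ have at least two vertices. We call $G$ a {\bf 2T-graph} if $E$
can be partitioned into two spanning trees. We call $G$ a {\bf generic circuit}
if $|E|=2|V|-2$ and $i(X)\le 2|X|-3$ whenever $2\le |X|<|V|$.
\end{definition}

Their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 3.2]{BBHK}}]\label{thm:main}
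Let $s\neq t$ be vertices of a generic circuit $G$, and let $e$ be an edge
with an end in $\{s,t\}$. Then $G$ has a good ordering with arc-disjoint
branchings $B^+$ rooted at $s$ and $B^-$ rooted at $t$. Moreover, we may
prescribe which of $B^+$ and $B^-$ contains $e$.
\end{theorem}

This theorem underlies the other existence results of \cite{BBHK}, as well as
the theorem of Bang-Jensen and Kriesell \cite{BK} that 4-regular 4-connected
graphs have good orientations. The only earlier proof we know is the induction
in \cite{BBHK}. It starts from $K_4$ and handles 2-separations by a case
analysis. For 3-connected graphs it combines a six-case lifting lemma with the
theorem of Berg and Jord\'an \cite{BJ} on admissible Henneberg moves, which
comes from their proof of Connelly's conjecture.

Our proof never reduces the graph. In a good ordering, each vertex other than
$s$ and $t$ needs two edges of its own: one to an earlier vertex for $B^+$, and
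one to a later vertex for $B^-$. We first hand out these edges by Hall's
theorem, without deciding which of the two plays which role. We then show that,
in a generic circuit, \emph{every} such distribution can be realized by an
ordering.

Both steps have precedents. The first is an instance of Hakimi's theorem on
orientations with prescribed degrees \cite{hakimi}, and such orientations are a
standard tool in rigidity theory (see e.g.\ \cite{SSW}). The ordering in the
second step is a {\bf directed $st$-numbering} of the digraph in which each
edge points to the vertex that received it. Plehn \cite{plehn} and Cheriyan and
Reif \cite{CR} constructed such numberings in order to reprove a theorem of
Whitty \cite{whitty}; see Georgiadis and Tarjan \cite{GT} for the history and
for extensions. The ordering in Lemma \ref{lem:order} could be obtained from
their work, but we construct it from scratch. For plane Laman graphs, a related
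pair of trees was found by Kobourov, Ueckerdt and Verbeek \cite{KUV} using the
embedding. Our contribution is the reduction of good orderings to these two
steps, and the characterization and algorithm that result from it.

Section \ref{sec:order} contains the ordering lemma, and Section \ref{sec:main}
completes the proof of Theorem \ref{thm:main}. The later sections are further
applications of the lemma. In Section \ref{sec:matching} we reprove the theorem
of \cite{BBHK} on circuits joined by a matching. In Section \ref{sec:recognize}
we characterize the 2T-graphs with a good ordering and recognize them in
polynomial time. Section \ref{sec:remarks} closes with some remarks and an open
problem.

\section{Obtaining good orderings from edge assignments}\label{sec:order}

Call $G$ {\bf sparse} if $i(X)\le 2|X|-2$ for every non-empty $X\subseteq V$.
Generic circuits are sparse by definition, and 2T-graphs are sparse because
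they are unions of two forests. A set $X$ is {\bf tight} if $|X|\ge 2$ and
$i(X)=2|X|-2$.

\begin{definition}
Let $s\ne t$ be vertices of $G$. An {\bf $(s,t)$-assignment} gives each edge to
one of its ends, its {\bf owner}, so that $s$ and $t$ own one edge each and
every other vertex owns two. The other ends of the edges owned by $v$ are the
{\bf parents} of $v$. The assignment is {\bf proper} if, for every tight set
$X$, each vertex of $X$ owns an edge of $G[X]$.
\end{definition}

\begin{lemma}\label{lem:order}
Let $G$ be a sparse graph with a proper $(s,t)$-assignment. Then $G$ has a good
ordering $\prec$, with $s$ first and $t$ last, in which $B^+$ consists of the
arcs of $D_\prec$ owned by their heads and $B^-$ of those owned by their tails.
\end{lemma}

\pf Consider sequences $T_1,\ldots,T_k$ of rooted trees in $G$ whose vertex sets
partition $V$ and which satisfy the following.
\begin{itemize}
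\item[(a)] Each non-root vertex owns the first edge on its tree path to the
root.
\item[(b)] The root of $T_1$ is $s$, the root of $T_k$ is $t$, and every other
root has one parent in an earlier tree and one in a later tree.
\end{itemize}

There is such a sequence with $k=2$. Indeed, let $Z$ be the set of vertices from
which $\{s,t\}$ cannot be reached by repeatedly passing to a parent. The $2|Z|$
edges owned by vertices of $Z$ lie in $G[Z]$, so $Z=\emptyset$ by sparsity. Now
let each vertex outside $\{s,t\}$ select an owned edge which begins a shortest
such route to $\{s,t\}$. The selected edges form the two trees.

Take a sequence with $k$ maximum, and suppose that some $T_p$ has vertex set $X$
with $|X|\ge 2$. Let $r$ be its root. Since $s,t\notin X-r$, the vertices of
$X-r$ own $2|X|-2$ edges. If all of these were in $G[X]$, then by sparsity $X$
would be tight and $r$ would own no edge of $G[X]$, although the assignment is
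proper. Hence some $v\in X-r$ has a parent in a tree $T_q$ with $q\ne p$.

Delete from $T_p$ the first edge on the path from $v$ to $r$. This leaves a tree
$Q$ rooted at $v$ and a tree $R$ rooted at $r$, and by (a) the other parent of
$v$ is in $R$. Replace $T_p$ in the sequence by
\[
Q,R\quad\text{if } q<p, \qquad\qquad R,Q\quad\text{if } q>p.
\]
Then $Q$ lies between $T_q$ and $R$, which contain the two parents of $v$. In
particular, $Q$ is neither first nor last. Vertices in different old trees keep
their relative order, so (b) still holds for the old roots, and (a) is
inherited. This contradicts the choice of $k$.

Thus every tree is a single vertex. The sequence is therefore an ordering
$\prec$ from $s$ to $t$ in which every other vertex lies between its parents.
So in $D_\prec$ each $v\ne s$ owns exactly one entering arc, and each $v\ne t$
owns exactly one leaving arc. As $D_\prec$ is acyclic, the former arcs form an
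out-branching and the latter an in-branching. They are arc-disjoint because
each edge has only one owner. \qed

\section{Good orderings of generic circuits}\label{sec:main}

\noindent{\bf Proof of Theorem \ref{thm:main}: }
Reversing an ordering exchanges the two roots and the two branchings, so we may
assume that $e$ is incident with $s$. If $e$ is to lie in $B^-$, put $f=e$.
Otherwise let $f$ be another edge at $s$; there is one since
$i(V-s)\le 2|V|-4=|E|-2$.

Give no slot to $s$, one slot to $t$, and two slots to every other vertex. Join
each edge of $E-f$ to the slots of its two ends. Let $F\subseteq E-f$ be
non-empty, and let $X$ be the set of ends of its edges. Then $|F|\le 2|X|-3$:
for $X\ne V$ this holds because $G$ is a generic circuit, and for $X=V$ because
$f\notin F$. The vertices of $X$ have at least $2|X|-3$ slots, so by Theorem
\ref{thm:hall} we can match $E-f$ into the slots. Every slot is used, as both
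sides have $2|V|-3$ elements. Giving $f$ to $s$ completes an $(s,t)$-assignment.

The only tight set is $V$, so the assignment is proper and Lemma
\ref{lem:order} gives a good ordering from $s$ to $t$. Every edge at $s$ has
tail $s$, and $s$ owns only $f$. Hence $f$ lies in $B^-$ and all other edges at
$s$ lie in $B^+$, which puts $e$ in the prescribed branching. \qed

\section{2T-graphs formed by circuits and a matching}\label{sec:matching}

We begin with two standard properties of tight sets.

\begin{proposition}\label{prop:tight}
Let $X$ and $Y$ be tight sets of a 2T-graph $G$. Then $G[X]$ has minimum degree
at least two, and $X\cap Y$ is tight whenever $|X\cap Y|\ge 2$.
\end{proposition}

\pf Partition $E$ into spanning trees $S$ and $T$. A set of at least two
vertices is tight exactly when it induces a subtree of both $S$ and $T$. This
gives the first claim. The second follows because a non-empty intersection of
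two subtrees of a tree is a subtree. \qed

\medskip
The next result is \cite[Theorem 6.1]{BBHK}, stated here with a choice of roots.

\begin{theorem}\label{thm:matching}
Let $G$ be a 2T-graph, and let $V_1,\ldots,V_m$ be a partition of $V$ into sets
inducing generic circuits. Suppose that the edges between different parts form
a matching $M$. Then, for all distinct $s,t\in V_1$, there is a good ordering
of $G$ with $s$ first and $t$ last.
\end{theorem}

\pf Partition $E$ into spanning trees $S$ and $T$. Give each $v\ne s$ the first
edge on its path to $s$ in $S$, and each $v\ne t$ the first edge on its path to
$t$ in $T$. This is an $(s,t)$-assignment. Every vertex $r\in V_j$ owns an edge
of $G[V_j]$. For $r\in\{s,t\}$ this holds because $S[V_1]$ and $T[V_1]$ are
trees. Any other $r$ owns two edges, of which at most one is in $M$.

Now let $X$ be tight and $r\in X\cap V_j$. By Proposition \ref{prop:tight}, some
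edge of $G[X]$ at $r$ is not in $M$. So $X\cap V_j$ has at least two vertices
and is tight. As $G[V_j]$ is a generic circuit, $V_j\subseteq X$, and thus $r$
owns an edge of $G[X]$. The assignment is therefore proper, and Lemma
\ref{lem:order} applies. \qed

\section{Recognizing good 2T-graphs}\label{sec:recognize}

For 2T-graphs, Lemma \ref{lem:order} has a converse.

\begin{theorem}\label{thm:char}
Let $s\ne t$ be vertices of a 2T-graph $G$. Then $G$ has a good ordering with
$s$ first and $t$ last if and only if it has a proper $(s,t)$-assignment.
\end{theorem}

\pf Sufficiency is Lemma \ref{lem:order}. Conversely, the branchings $B^+,B^-$
of such an ordering partition $E$, since $|E|=2|V|-2$. Give the arcs of $B^+$ to
their heads and those of $B^-$ to their tails. This is an $(s,t)$-assignment.
Let $X$ be tight. The first and the last vertex of $X$ each own at most one edge
of $G[X]$, and the other vertices of $X$ each own at most two. These bounds add
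up to $2|X|-2=i(X)$, so all of them are attained and the assignment is proper.
\qed

\medskip
Being proper restricts the edges owned by each vertex separately, so the
condition can be built into the matching problem of Section \ref{sec:main}. This
proves \cite[Conjecture 7.2]{BBHK}.

\begin{theorem}\label{thm:alg}
Given a 2T-graph, one can in polynomial time either find a good ordering or
determine that there is none.
\end{theorem}

\pf For $r\in V$, let $\mathcal M(r)$ be the family of sets that are
inclusion-minimal among the tight sets containing $r$. An assignment is proper
exactly when every $r$ owns an edge of $G[Y]$ for each $Y\in\mathcal M(r)$. By
Proposition \ref{prop:tight}, distinct members of $\mathcal M(r)$ meet only in
$r$, so they induce edge-disjoint subgraphs.

To compute these families, first partition $E$ into spanning trees $S$ and $T$,
which takes polynomial time by matroid partition \cite{edmonds}. For $u\ne r$,
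start with $\{r,u\}$ and keep adding the vertices of all paths in $S$ or $T$
between vertices already present. The result is the smallest tight set
containing $r$ and $u$. The inclusion-minimal sets among these $|V|-1$ sets
form $\mathcal M(r)$.

Now try every pair $s\ne t$. Give one slot to each of $s,t$ and two slots to
every other vertex. If some $r$ has fewer than $|\mathcal M(r)|$ slots, there is
no proper $(s,t)$-assignment. Otherwise, for every $r$ and every
$Y\in\mathcal M(r)$, reserve a separate slot of $r$ and join it to the edges of
$G[Y]$ at $r$. Join any unreserved slot of $r$ to all edges at $r$. A proper
$(s,t)$-assignment exists if and only if this bipartite graph of slots and edges
has a perfect matching, and such a matching can be sought in polynomial time.
By Theorem \ref{thm:char}, this decides the question. Given the assignment, the
proof of Lemma \ref{lem:order} produces the ordering after $|V|-2$ splitting
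steps. \qed

\section{Remarks and an open problem}\label{sec:remarks}

The proofs of Theorems \ref{thm:main} and \ref{thm:matching} give polynomial
algorithms, as do the original ones. For a generic circuit the algorithm
consists of one bipartite matching computation, one breadth-first search and
$|V|-2$ splitting steps.

The paper \cite{BBHK} also studies, in terms of forbidden configurations, the
2T-graphs whose circuits are joined along a double tree. Theorems
\ref{thm:char} and \ref{thm:alg} apply to these graphs, but we have not
translated our criterion into such configurations.

An arbitrary graph has a good ordering exactly when one of its spanning
2T-subgraphs has one. Our method does not tell us how to choose that subgraph,
so it leaves the following question unanswered.

\begin{problem}[{\cite[Problem 7.3]{BBHK}}]
Determine the complexity of testing an arbitrary graph for a good ordering.
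\end{problem}

\end{document}
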